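# Transition path sampling of active particles without the steady state

Claude

*Autonomous unpublished manuscript*

## Abstract

Active particles turn energy into directed motion, and their steady state is generally unknown. This complicates the simulation of their rare target-finding events. The transition path sampling (TPS) algorithm of Zanovello et al. for active Brownian particles needs the steady-state density as an input and has no convergence bound.

Here we remove both limitations. We represent the steady-state ensemble of reactive paths exactly by short, independent, forward trajectories conditioned to form a spanning tree and a spanning forest. The resulting Monte Carlo algorithm needs no steady state, backward dynamics, reaction coordinate or simulated initial path. We prove that, in fixed dimension and for every bounded force field, each sweep at least halves the distance to its exact stationary law. A sweep takes $O(V^2)$ force evaluations, where $V$ is the volume of state space in units of the one-step noise. This is polynomial in the barrier height and the activity, for any number of channels and traps.

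The same trajectories give the transition rate, with a number of force evaluations that is optimal in the worst case. Finally, we prove that in a periodic double well the earlier algorithm needs exponentially many moves.

## 1 Introduction

A microswimmer that must cross a high barrier to reach its target spends almost all of its time waiting. TPS avoids the wait by performing Monte Carlo moves directly on the successful trajectories [1]. Zanovello's thesis [2], building on Ref. [3], extends this approach to active Brownian particles (ABPs).

### 1.1 The active Brownian particle model

An ABP with position $\mathbf r$ and orientation $\mathbf u=(\cos\vartheta,\sin\vartheta)$ obeys

$$\mathbf r_{i+1}=\mathbf r_i+(v\mathbf u_i-\mu\nabla U(\mathbf r_i))\Delta t+\sqrt{2D\Delta t}\,\boldsymbol\xi_i,\qquad \vartheta_{i+1}=\vartheta_i+\sqrt{2D_\vartheta\Delta t}\,\eta_i, \tag{1}$$

with independent standard Gaussian noises. As in Ref. [2], the discrete equations define the model. We place the particle in a periodic box of area $\mathcal A$. The force need only be bounded, so a confining potential can be cut off at the edges of the box.

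Measuring each coordinate in units of its one-step noise gives

$$x_{i+1}=x_i+a(x_i)+\xi_i,\qquad \xi_i\sim\mathcal N(0,I_d),\qquad |a|\le\lambda, \tag{2}$$

with $d=3$. Our results hold for any $d$ and any measurable periodic drift $a$, conservative or not. We assume that each period is at least 1 and call their product $V$. Trajectories and distances are recorded in unwrapped coordinates.

If $|\nabla U|\le F_{\max}$, the time step $\Delta t=2\lambda^2D/(v+\mu F_{\max})^2$ is allowed and gives

$$V=\frac{\pi\mathcal A\,(v+\mu F_{\max})^3}{4\lambda^3D^{5/2}D_\vartheta^{1/2}}. \tag{3}$$

For a landscape of fixed shape, $V$ is therefore cubic in the speed and in the barrier height $E_b$.

### 1.2 Reactive paths and their ensemble

Let R be the reactant state, T the target state and C the rest of the space. Let $p$ be the transition density of Eq. (2) and $\rho$ its steady state. The transition path ensemble is

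$$\mathcal P_{\rm RT}[x_0,\dots,x_N]=\frac1\nu\,\rho(x_0)\prod_{i=0}^{N-1}p(x_i,x_{i+1}), \tag{4}$$

on paths of any length with $x_0\in{\rm R}$, $x_N\in{\rm T}$ and all other points in C. The normalization $\nu$ is the transition rate, that is, the mean number of reactive paths per time step [4].

We take R and T at positive distance from each other and assume:

- **(G1)** Each of R, T and C is a nonempty union of balls of radius 1.
- **(G2)** For some $c\ge1$, any $x,y\in{\rm C}$ are joined by a chain of points of C with at most $c(1+|x-y|)$ links, each of length at most $c$.

For smooth convex basins, such as those of the double well in Ref. [2], both conditions hold for all small $\Delta t$, with $c$ determined by the shapes alone.

### 1.3 Limitations of shooting and its alternatives

The *generalized TPS* of Refs. [2,3], later adapted to run-and-tumble particles [5], shoots backward with reversed propulsion and corrects the acceptance probability accordingly. However, this probability contains $\rho(x_0)$, which is taken from a histogram of a brute-force simulation. The reported cost relative to brute force also rises from 0.001 to 0.27 as the Péclet number goes from 0 to 10. Shooting can furthermore become trapped in one reaction channel [6].

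*Forward-only schemes* [7] and *forward flux sampling* [8] avoid the backward dynamics, and a recent variant of shooting avoids rejections [9]. Other methods *learn* a control force, the committor or the shooting points [10]. Their efficiency depends on the landscape, the order parameter or the success of the training.

*Non-equilibrium umbrella sampling* and *Markov state models* combine short trajectories started in many cells [11]. They become exact in the limit of many trajectories, provided that the distribution within each cell is correct.

The closest rigorous results concern other tasks. Lee, Santana-Gijzen and Weare bound the error of umbrella sampling for a given density [12]. Cheng and Weare bound the asymptotic variance of committor and passage-time estimates for finite chains [13]. Blanchet, Jin and Liu use a graph of cells to sample diffusion bridges with prescribed endpoints and duration [14]. To our knowledge, no published sampler of Eq. (4) has been proved to converge at polynomial cost in arbitrary landscapes.

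### 1.4 Purpose and content

Section 2 constructs a Monte Carlo sweep whose stationary law gives exactly Eq. (4) and which never evaluates $\rho$ (Theorem 1). Section 3 proves that its error after $t$ sweeps is at most $2^{-t}$ (Theorem 2) and obtains the rate (Theorem 3). Section 4 proves an exponential lower bound for the algorithm of Refs. [2,3] (Theorem 4).

Constants in $O(\cdot)$ depend only on $d$, $\lambda$ and $c$. We count expected numbers of drift evaluations and of operations on real numbers. Locating the cell of a point and drawing a uniform point in a cell count as elementary operations.

Our tools are Markov chain regeneration [15], the matrix-tree theorem [16], Wilson's relation between forests and loop erasure [17], and resampling from pools that contain the current state [18]. The new contributions are their combination into an exact sampler of Eq. (4) and bounds that are uniform over force fields.

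## 2 Sampling transition paths without the steady state

### 2.1 Cutting trajectories into independent segments

We divide the space into $n$ cells of diameter at most $\delta<1$, each contained in R, T or C. To do so, take a periodic grid with sides between $\delta/(10\sqrt d)$ and $\delta/(5\sqrt d)$. By (G1), every point is within $2\delta/5$ of a grid box lying entirely in its own set. We attach the point to the nearest such box. Each cell then has volume at least $v_\delta=(\delta/(10\sqrt d))^d$, so $n\le V/v_\delta$.

Let $g(t)=(2\pi)^{-d/2}e^{-t^2/2}$, and let $y^\circ$ be a fixed reference point in the cell of $y$. We *mark* a step from $x$ to $y=x+a(x)+\xi$ with probability

$$\alpha=\frac{g(|y^\circ-x-a(x)|+\delta)}{g(|\xi|)},\qquad e^{-2\delta(1+|\xi|)}\le\alpha\le1. \tag{5}$$

The bounds hold because the argument in the numerator lies between $|\xi|$ and $|\xi|+2\delta$.

The density for landing at $y$ with a mark is $g(|\xi|)\alpha$, which is constant on each cell. Given the cell reached by a marked step, the position is therefore uniform in it and independent of the past.

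A *segment* $\gamma=(y_1,\dots,y_{k+1})$ from cell $z$ starts at a uniform point of $z$ and stops after the first marked step. We call its law $P_z$. By Eq. (5), $k$ has exponential tails.

The dynamics (2) is reproduced exactly by joining independent segments, each started in the cell where the previous one ended. At a junction we replace $y_{k+1}$ by the first point of the next segment, which has the same conditional law.

### 2.2 Tree formulation of the path ensemble

Let ${\rm end}(\gamma)$ be the cell of $y_{k+1}$. For $i\le k$, let ${\rm out}(\gamma,i)$ be the first of R and T met by $y_{i+1},\dots,y_{k+1}$, or ${\rm end}(\gamma)$ if neither is met. Write ${\rm out}(\gamma)={\rm out}(\gamma,1)$ and define

$$
\begin{aligned}
Q(z,u)&=P_z[{\rm end}(\gamma)=u],\\
B(z,u)&=P_z[{\rm out}(\gamma)=u]\qquad(z\subset{\rm C}),\\
\Lambda(z,u)&=E_z\,\#\{i\le k:\ y_i\in{\rm R},\ {\rm out}(\gamma,i)=u\}.
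\end{aligned}
$$

The chain $Q$ runs on all cells and has positive entries. Let $\pi$ be its stationary law. The chain $B$ runs on the cells of C and on two absorbing states R and T. Let $q(u)$ be its probability of ending in T from $u$.

Assign each reactive path of a long trajectory to the segment containing its first point. By the ergodic theorem, the ensemble (4) is then obtained as follows:

- weight a cell $z$ by $\pi(z)$ and a segment $\gamma$ by $P_z$;
- count once each index $i\le k$ with $y_i\in{\rm R}$;
- follow $\gamma$ from $y_i$, continue from ${\rm out}(\gamma,i)$ with fresh segments, and keep the path if it ends in T.

In particular, with $\bar k(z)=E_zk$,

$$\nu=\frac{J}{\sum_z\pi(z)\bar k(z)},\qquad J=\sum_{z,u}\pi(z)\Lambda(z,u)q(u), \tag{6}$$

where $J$ is the mean number of reactive paths per segment.

We now eliminate the unknowns $\pi$ and $q$. A *forest* with root set $S$ assigns one arrow $x\to u$ to each state $x\notin S$, without creating cycles. For a nonnegative matrix $A$, let $F_S(A)$ be the sum over these forests of $\prod A(x,u)$. Let $f_y(A)$ be the part of $F_{\{\rm R,T\}}(A)$ in which the arrows lead from $y$ to T. The matrix-tree theorem and its Markov chain forms [16] state that

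$$F_S(A)=\det\Big[\sum_uA(x,u)(\mathbf e_x-\mathbf e_u)\Big]_{x\notin S}, \tag{7}$$

$$\pi(z)\propto F_{\{z\}}(Q),\qquad f_y(B)=q(y)\,F_{\{\rm R,T\}}(B). \tag{8}$$

The bracket in Eq. (7) is row $x$ of the matrix. The $\mathbf e_u$ are the standard basis vectors for $u\notin S$ and vanish for $u\in S$. By Cramer's rule, $f_y$ for a cell $y$ also has the form (7): one sets $\mathbf e_{\rm T}$ to minus the $y$-th basis vector and $\mathbf e_y$ to zero.

A *configuration* $\omega$ consists of a segment $\gamma_z$ for every cell, a second segment $\gamma'_z$ for every cell of C, a root cell $z_*$, and an index $i\le k(\gamma_{z_*})$. It thus fills $s\le2n$ slots with segments. We call it *admissible* if:

1. the arrows $z\to{\rm end}(\gamma_z)$, $z\ne z_*$, form a tree rooted at $z_*$;
2. the arrows $z\to{\rm out}(\gamma'_z)$ form a forest rooted at $\{\rm R,T\}$;
3. the $i$-th point of $\gamma_{z_*}$ is in R, and the forest leads from ${\rm out}(\gamma_{z_*},i)$ to T.

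Our target distribution is

$$\Pi(d\omega)=\frac{\mathbf 1_{\rm adm}(\omega)}{\mathcal Z}\prod_{\rm slots}P_z(d\gamma),\qquad \mathcal Z=\sum_{z,u}F_{\{z\}}(Q)\,\Lambda(z,u)\,f_u(B). \tag{9}$$

Its unnormalized weight is explicit. Following $\gamma_{z_*}$ from its $i$-th point, and then the forest until T is reached, gives a path that we call the *skeleton*. It lacks only the loops of a true reactive path. These are supplied by the following form of Wilson's theorem [17].

**Lemma 1.** *Let $S$ contain R, T and possibly some cells of C. Starting from $u_0$, draw segments, each from the outcome of the previous one, until an outcome lies in $S$. Keep the last segment from $u_0$, call its outcome $u_1$, keep the last segment from $u_1$, and so on.*

*The kept sequence has the law of the branch from $u_0$ among independent segments conditioned to form a forest rooted at $S$. Given this sequence, the erased pieces are independent. The piece at $u_j$ is obtained by drawing fresh segments from $u_j$ until an outcome lies in $S_j=S\cup\{u_0,\dots,u_{j-1}\}$, and keeping those before the last departure from $u_j$.*

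*Proof.* The piece erased at $u_j$ is an arbitrary sequence from $u_j$ to itself that avoids $S_j$. The total weight of such sequences is the diagonal Green function $G_j$ of $B$ killed on $S_j$. Cramer's rule and Eq. (7) give $G_j=F_{S_{j+1}}(B)/F_{S_j}(B)$. A kept sequence of $m$ segments therefore has law

$$\prod_{j<m}P_{u_j}(d\gamma_j)\,G_j=\frac{F_{S_m}(B)}{F_S(B)}\prod_{j<m}P_{u_j}(d\gamma_j),$$

which is the law of the branch. The weight of the whole sequence factorizes over the erased pieces, so they are conditionally independent, each with probability proportional to its weight. The stated procedure produces a piece with its weight times a constant escape probability, and hence has the same law. ∎

### 2.3 The Monte Carlo sweep

We generate trial segments from a law $\tilde P_z$. A trial starts uniformly in $z$, follows Eq. (2) with doubled noise variance, and stops after each step with probability $1/2$. Its weight is

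$$w(\gamma)=\frac{dP_z}{d\tilde P_z}=\alpha_k\prod_{j<k}(1-\alpha_j)\prod_{j\le k}2^{1+d/2}e^{-|\xi_j|^2/4}. \tag{10}$$

A *sweep* has two steps:

1. In every slot, form a pool from the current segment and $M-1$ fresh trials.
2. Select one segment per pool, a root and an index, with probability proportional to $\mathbf 1_{\rm adm}\prod w$.

Let $\hat Q,\hat B,\hat\Lambda,\hat k$ be the weighted pool averages, for example $\hat Q(z,u)=M^{-1}\sum_\gamma w(\gamma)\mathbf 1[{\rm end}(\gamma)=u]$. Here $\hat B$ uses the forest pools and the others use the tree pools. The normalization of step 2 is $M^s\hat{\mathcal Z}$, where $\hat{\mathcal Z}$ is the polynomial in Eq. (9) evaluated at these averages.

Step 2 requires no enumeration. First draw $(z_*,u)$ in proportion to the terms of $\hat{\mathcal Z}$, which takes two linear solves. Then draw the arrows one row at a time. Their conditional probabilities are ratios of determinants of the form (7), and fixing an arrow is a rank-one update costing $O(n^2)$. Finally, choose a segment for each arrow, and a segment and index for the root, in proportion to $w$. A sweep takes $O(nM)$ drift evaluations and $O(nM+n^3)$ operations.

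To initialize, choose $z_*\subset{\rm R}$ and $i=1$. Give every other tree slot a single jump into $z_*$. Give the root and all forest slots a single jump into T. This configuration is admissible, and its weights are positive.

**Theorem 1.** *For every $\delta<1$ and $M\ge2$, the sweep satisfies detailed balance with respect to $\Pi$. Under $\Pi$, the skeleton completed with the loops of Lemma 1 has exactly the law $\mathcal P_{\rm RT}$.*

*Proof.* Give the pools and the selection the joint weight $\mathbf 1_{\rm adm}\prod_{\rm selected}w\prod_{\rm all}\tilde P_z(d\gamma)$. The selected configuration then has law $\Pi$, and the other segments are independent trials. Step 1 draws the pools given the configuration, and step 2 draws the configuration given the pools. In stationarity the old and new configurations are thus independent and identically distributed given the pools. This proves detailed balance.

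Next, integrate Eq. (9) over the tree segments other than $\gamma_{z_*}$. This produces the factor $F_{\{z_*\}}(Q)\propto\pi(z_*)$. By Lemma 1, the forest branch with its loops is a continuation by fresh segments, and condition 3 restricts it to end in T. This is the description of $\mathcal P_{\rm RT}$ given above Eq. (6). ∎

## 3 Algorithm efficiency

The chain could be slow if the retained segments outweighed all the fresh ones. We exclude this by bounding their influence on $\hat{\mathcal Z}$.

### 3.1 Response of the forests to additional arrows

For $A=Q$ or $B$, define $H_A=\sum_{j\ge1}4^{-j}A^j$. The next bound is related to the entrywise perturbation bounds of Ref. [19].

**Lemma 2.** *Let $\Phi$ be one of the polynomials $F_S$ or $f_y$. Let $E\ge0$ have zero rows at R and T, and suppose that $\sum_uE(z,u)/H_A(z,u)\le\epsilon\le1$ for every cell $z$. Then $\Phi(A+E)\le(1+\epsilon)^n\Phi(A)$.*

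*Proof.* Add the rows of $E$ one at a time, and let $A'$ be the matrix just before row $z$ is added. Since $H_A\le1/3$, its row sums are at most 2. If $z$ is a root, $\Phi$ does not change. Otherwise $\Phi$ is linear in row $z$:

$$\Phi(A')=\sum_uA(z,u)\varphi(u),\qquad\varphi\ge0,\quad\varphi(z)=0.$$

We claim that, for every $x\ne z$,

$$\sum_uA'(x,u)[\varphi(u)-\varphi(x)]\le0. \tag{11}$$

There are three cases.

- If $x$ is not a root, note that $\varphi(u)$ is the determinant (7) with row $z$ replaced by $\mathbf e_z-\mathbf e_u$. The left side is then a determinant with two equal rows, and vanishes.
- If $x$ is a root cell of $F_S$, then $\varphi(x)=\max\varphi$, because redirecting an arrow to a root never creates a cycle.
- If $x$ is R or T, the row is a self-loop and the sum vanishes.

Equation (11) gives $A\varphi\le A'\varphi\le2\varphi$ away from $z$, while $(A\varphi)(z)=\Phi(A')$. Hence $\psi=\varphi+\Phi(A')$ satisfies $A\psi\le2\psi$ everywhere. It follows that

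$$H_A(z,u)\varphi(u)\le(H_A\psi)(z)\le\sum_{j\ge1}2^{-j}\psi(z)=\Phi(A').$$

Adding row $z$ therefore increases $\Phi$ by $\sum_uE(z,u)\varphi(u)\le\epsilon\,\Phi(A')$. ∎

### 3.2 Weight of a single segment

A long jump has a Gaussian cost, whereas imitating it by short steps has only an exponential cost. Cheng and Weare use this comparison for finite chains [13]. Here it must also cover segments of many steps.

**Lemma 3.** *There are $\delta$ and $\kappa\ge1$, depending only on $d,\lambda,c$, such that every segment $\gamma$ from every cell $z$ satisfies*

$$
\begin{aligned}
&\text{(a)}\quad w\le\kappa H_Q(z,{\rm end}(\gamma)),\\
&\text{(b)}\quad w\le\kappa H_B(z,{\rm out}(\gamma))\quad\text{if }z\subset{\rm C},\\
&\text{(c)}\quad w\,\pi(z)\sum_{i\le k:\,y_i\in{\rm R}}q({\rm out}(\gamma,i))\le\kappa J,\\
&\text{(d)}\quad wk\le\kappa.
\end{aligned}
$$

*Proof.* Let $\ell=\sum_{j\le k}(1+|\xi_j|)$. Then $k\le\ell$, and $\gamma$ has diameter at most $(1+\lambda)\ell$.

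An *itinerary* is a sequence $x_0=y_1,x_1,\dots,x_m$, with $m\ge1$ and links of length at most $c$. For $0<j<m$, use (G1) to choose a unit ball that contains $x_j$ and lies in the same set as $x_j$. The dynamics, started uniformly in $z$, *follows* the itinerary if it visits these balls at successive steps and then makes a marked step into the cell of $x_m$.

All the densities involved, including that of the marked step, are at least $g(c+\lambda+4)$. The itinerary is therefore followed with probability at least $v_\delta p_0^m$, where $p_0\in(0,1)$ does not depend on $\delta$.

We use three itineraries. Each has $m\le c_1\ell$, with $c_1$ depending only on $\lambda$ and $c$.

For (a), go straight from $y_1$ to $y_{k+1}$. Following this itinerary uses at most $m$ segments, so $H_Q(z,{\rm end}(\gamma))\ge v_\delta(p_0/4)^m$.

For (b), if the outcome is a cell, join $y_1$ to $y_{k+1}$ within C by (G2). If it is a basin, take the straight line from $y_1$ to a point of $\gamma$ in that basin. Since the basins are separated, this line contains a point of C within distance 1 of the basin. Go there by (G2) and step into the basin. In both cases $H_B(z,{\rm out}(\gamma))\ge v_\delta(p_0/4)^m$.

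For (c), fix $y_i\in{\rm R}$ with $u={\rm out}(\gamma,i)\ne{\rm R}$. Let $y$ be the point of $\gamma$ that determines this outcome. The line from $y_i$ to $y$ contains a point of R and a point of C at most 1 apart. Go straight from $y_1$ to the first, step to the second, and continue to $u$ as in (b). If a stationary sequence of segments follows this itinerary and then reaches T before R, a reactive path starts in one of its first $m$ segments. Hence $mJ\ge\pi(z)\,v_\delta p_0^m\,q(u)$.

Set $b=1+c_1\ln(4/p_0)$, so that $\ell(4/p_0)^m\le e^{b\ell}$. Since $m\le4^m$ and the sum in (c) has at most $\ell$ terms, all four claims follow with $\kappa=\Gamma/v_\delta$ once $we^{b\ell}\le\Gamma$. By Eq. (5), $1-\alpha_j\le2\delta(1+|\xi_j|)$. Equation (10) then gives

$$we^{b\ell}\le\Gamma^k(2\delta)^{k-1},\qquad\Gamma=\sup_{t\ge0}\,2^{1+d/2}(1+t)\,e^{b(1+t)-t^2/4}<\infty.$$

Because $\Gamma$ does not depend on $\delta$, we can choose $\delta=1/(2\Gamma)$. ∎

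We use this $\delta$ from now on, so that $n=O(V)$. Define $\mathcal N=\sum_zF_{\{z\}}(Q)\bar k(z)$, and let $\hat{\mathcal N}$ be its pool estimate.

**Lemma 4.** *Let $M\ge2\kappa$. Suppose that each pool holds at most two prescribed segments and is otherwise filled with independent trials. Then the means of $\hat{\mathcal Z}$, $\hat{\mathcal N}$ and $F_S(\hat B)$ are at most $e^{6\kappa n/M}$ times $\mathcal Z$, $\mathcal N$ and $F_S(B)$, respectively.*

*Proof.* Each monomial contains at most one factor from each pool. By independence, the mean of each polynomial is its value at the mean matrices. These are bounded entrywise by the true matrices plus the contributions $w/M$ of the prescribed segments.

By (a) and (b), Lemma 2 applies with $\epsilon=2\kappa/M$ to every tree and forest factor. Once these factors are replaced by their true values, Eq. (8) and (c) show that the additions to $\Lambda$ contribute at most $(2\kappa n/M)\mathcal Z$. Thus

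$$E\hat{\mathcal Z}\le(1+2\kappa/M)^{2n}(1+2\kappa n/M)\,\mathcal Z\le e^{6\kappa n/M}\mathcal Z.$$

For $\hat{\mathcal N}$, use (d) and $\bar k\ge1$ in place of (c). For $F_S(\hat B)$, Lemma 2 and (b) suffice. ∎

### 3.3 Convergence of the sweep

**Theorem 2.** *Assume (G1) and (G2). For every drift with $|a|\le\lambda$, every admissible $\omega$ and every $M\ge2\kappa$, the sweep kernel satisfies*

$$\mathcal K(\omega,d\omega')\ge e^{-10\kappa n/M}\,\Pi(d\omega'). \tag{12}$$

*For $M=\lceil15\kappa n\rceil$, a sweep takes $O(V^2)$ drift evaluations and $O(V^3)$ operations, and the spectral gap is at least $1/2$. From any initial configuration, the path obtained after $t$ sweeps has a law within $2^{-t}$ of $\mathcal P_{\rm RT}$ in total variation.*

*Proof.* We condition on two configurations, as in the analysis of particle Gibbs samplers [20]. There are $(M-1)^s$ ways to select a fresh segment in every pool. Each leads to $d\omega'$ with probability

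$$\mathcal Z\,\Pi(d\omega')\;E\big[(M^s\hat{\mathcal Z})^{-1}\,\big|\,\omega,\omega'\big],$$

where the pools contain the segments of both configurations. Jensen's inequality and Lemma 4 give

$$\mathcal K(\omega,d\omega')\ge(1-1/M)^{2n}e^{-6\kappa n/M}\,\Pi(d\omega').$$

Since $(1-1/M)^{2n}\ge e^{-4n/M}$, Eq. (12) follows.

For the stated $M$, the prefactor is at least $e^{-2/3}>1/2$. Hence $\mathcal K=\frac12\Pi+\frac12\mathcal K'$, where $\mathcal K'$ is a Markov kernel reversible with respect to $\Pi$. This gives the gap and the bound $2^{-t}$ for configurations. Theorem 1 transfers the bound to paths. ∎

In particular, every path observable of finite variance has integrated autocorrelation time at most $1+2\sum_{t\ge1}2^{-t}=3$ sweeps.

### 3.4 Cost of restoring the loops

Lemma 1 restores the loops exactly with at most one ordinary forward shot from each cell of the skeleton. If C contains a deep trap, however, a shot may stay there for a long time and then be discarded. We can avoid this by deciding the fate of a shot before simulating it.

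To generate the loops at $u_j$, draw a segment $\gamma\sim P_{u_j}$ and an independent forest rooted at $S_j\cup\{u_j\}$. If the branch from ${\rm out}(\gamma)$ ends in $S_j$, stop. If it ends at $u_j$, keep $\gamma$ and the branch, restore the loops of that branch recursively, and repeat. By Lemma 1, this has the same law as the forward shots.

Each successful attempt adds its own segment $\gamma$ to the path, and there is one failed attempt per branch segment. A path of $N$ steps therefore needs at most $N$ forests besides the main configuration.

These forests can be sampled by sweeps restricted to the forest slots. The proof of Theorem 2 applies with $F_S(\hat B)$ in place of $\hat{\mathcal Z}$. Give the $j$-th object sampled $\lceil\log_2(2j^2/\varepsilon)\rceil$ sweeps. The total error is then at most $\sum_j\varepsilon/(2j^2)<\varepsilon$, which proves the following.

**Corollary.** *In every landscape, a complete reactive path can be drawn with total-variation error at most $\varepsilon\le1/2$ using $O(N\log(N/\varepsilon))$ sweeps, where $N$ is the length of the path returned.*

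### 3.5 Transition rates from R to T

Reference [2] obtains its rates by brute force. Here the rate follows from the pools, because Eqs. (6) and (8) give $\nu=\mathcal Z/[\mathcal N F_{\{\rm R,T\}}(B)]$.

**Theorem 3.** *Fill every pool with independent trials and set $\hat\nu=\hat{\mathcal Z}/[\hat{\mathcal N}F_{\{\rm R,T\}}(\hat B)]$. For $\varepsilon\le1$, $O(V^2/\varepsilon^2)$ drift evaluations give $|\ln(\hat\nu/\nu)|\le\varepsilon$ with probability at least $9/10$. No algorithm that accesses the dynamics only through drift evaluations achieves a smaller order for all systems (2).*

*Proof.* Each of the three estimators has the form $X=M^{-s}\sum_{\rm selections}\chi\prod w$, with a nonnegative function $\chi$ of the selected segments. Its mean is $\int\chi\prod P_z$, the true value. Expanding one factor of $X^2$ and using Lemma 4 gives

$$EX^2=\int\chi\prod P_z(d\gamma)\;E[X\mid\text{the pools contain these segments}]\le e^{6\kappa n/M}(EX)^2.$$

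Take $M$ to be a sufficiently large multiple of $\kappa n/\varepsilon^2$ and apply Chebyshev's inequality to the three factors. The lower bound is proved in the Appendix. ∎

## 4 Comparison with shooting in a periodic double well

We now quantify the channel trapping mentioned in Section 1.3. In noise units, let the first coordinate $x$ have a large period $L$, and keep the other periods fixed. Let $h(x)$ be the distance from $x$ to $(L/2)\mathbb Z$, and take $U=k_BT\,h$ with $k_BT=D/\mu$. The barrier is $E_b=k_BT\,L/4$.

The drift along $x$ is $-\frac12h'(x)+v_0\cos\vartheta$, where we choose a scaled speed $0\le v_0\le1/4$. As in Ref. [2], the basins are the sets $U\le2k_BT$, here around $x=0$ and $x=L/2$. A link of bounded length can jump over either basin, so (G1) and (G2) hold with $c$ independent of $L$.

**Theorem 4.** *In this system, the two-way shooting algorithm of Refs. [2,3], even when given the exact $\rho$, has spectral gap at most $64(1+L)\,e^{-E_b/2k_BT}$. The sweep of Theorem 2, including exact restoration of the loops, takes $O(L^2)$ drift evaluations and $O(L^3)$ operations.*

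*Proof.* A shooting move keeps one point of the path. It generates two branches from it, with propulsion $\pm v_0$, until they enter a basin.

For either sign, the drift toward the nearest well lies between $1/4$ and $3/4$. When $h>2$, the mean change of $h$ in one step is therefore at most $-1/4+2E(\xi-5/4)_+<-1/8$. Since $h\le L/4$, the duration $\tau$ of a branch satisfies $E\tau\le1+2L$. As $n=O(L)$, the loops of Lemma 1 cost $O(L^2)$, which proves the second claim.

Call a reactive path right-going or left-going according to its net displacement. The symmetry $x\to-x$, $\vartheta\to\pi-\vartheta$ gives each class probability $1/2$.

Suppose the shooting point has $x\in[0,L/2]$. A left-going reactive proposal requires a branch to leave $(-L/4,3L/4)$. On $(-L/4,0)$ the drift is at least $1/4$, so the mean of $e^{-x/2}$ does not increase in one step. For $x\ge0$ it increases by at most $e^{1/2}-1<1$. By optional stopping, a branch reaches $x\le-L/4$ with probability at most $(1+E\tau)e^{-L/8}$. Counting both ends of the interval and both branches, a left-going proposal has probability at most

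$$\zeta=8(1+L)e^{-L/8}.$$

By symmetry, the same bound holds for right-going proposals from shooting points in $[-L/2,0]$.

The acceptance rule imposes detailed balance separately for each shooting point. The stationary flux between the two classes is therefore at most $\zeta$ through each half of the box. The indicator of one class has variance $1/4$ and Dirichlet form at most $2\zeta$, so the gap is at most $8\zeta$. ∎

## 5 Conclusions

References [2,3] showed that TPS does not require microscopic reversibility. We have shown that it does not require the steady-state density either, since a spanning tree of short forward trajectories supplies that factor exactly. Resampling the tree together with a forest gives a spectral gap of at least $1/2$ at polynomial cost, for every bounded force field. This includes systems in which shooting is exponentially slow.

The guarantee is asymptotic. Its constants are very large and we have run no simulations, so we claim no speed-up at the moderate barriers studied in Ref. [2]. Smaller pools and coarser cells remain exact by Theorem 1, but their efficiency is untested. The results concern the discrete-time dynamics with noise in every coordinate, and the cost grows polynomially as $\Delta t\to0$. Since $V$ grows exponentially with the dimension, the efficient sampling of many interacting swimmers remains open.

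## Appendix: Lower bound for the rate

Take the box and basins of Section 4, so that $V\propto L$, with drift $-\frac12\sigma(h(x))h'(x)$ along $x$. The function $\sigma$ takes independent values in $\{0,1\}$ on intervals of length $\Delta$, with $P[\sigma=1]=\sin^2\phi$. Let $\nu(\phi)$ be the rate of the chain in which $\sigma$ is instead redrawn at every step.

**The rate converges to $\nu(\phi)$ in probability as $\Delta\to0$.** Split each Gaussian kick into two halves, with periodized density $g_{1/2}$. For $S={\rm R,T,C}$, define

$$K_S(y,y')=\int_Sg_{1/2}(x-y)\,g_{1/2}(y'-x-a(x))\,dx.$$

The rate equals $\rho_{1/2}K_{\rm R}\sum_{j\ge0}K_{\rm C}^jK_{\rm T}\mathbf 1$, where $\rho_{1/2}$ is stationary for the sum of the three kernels. At fixed $L$ these kernels are bounded below by a positive constant, so this expression is continuous under uniform convergence. The law of large numbers and equicontinuity give uniform convergence to their means.

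**The endpoint rates differ exponentially.** At $\phi=0$ the motion is free. A stationary trajectory is in R at time 0 and in T at time $\lceil L^2\rceil$ with probability of order $L^{-2}$. Hence $\nu(0)\ge{\rm const}\cdot L^{-4}$.

At $\phi=\pi/2$, the next value of $h$ is at most $|h-\frac12+\xi|$, with $\xi$ standard normal. Therefore

$$E[e^{h(x_{i+1})/2}\mid x_i]\le e^{-1/8}e^{h(x_i)/2}+e^{3/8},$$

and the stationary mean of $e^{h/2}$ is bounded independently of $L$. Every reactive path contains a step that changes the nearest well, which requires $h+\frac12+|\xi|\ge L/4$. Markov's inequality gives $\nu(\pi/2)=O(e^{-L/8})$.

**Nearby values of $\phi$ must be distinguished.** For large $L$, we have $\ln[\nu(0)/\nu(\pi/2)]\ge L/10$. Divide $[0,\pi/2]$ into $\lfloor L/(30\varepsilon)\rfloor$ equal intervals. Some adjacent endpoints $\phi,\phi'$ have log-rates differing by at least $3\varepsilon$, while $|\phi-\phi'|=O(\varepsilon/L)$.

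For small $\Delta$, an algorithm with the accuracy of Theorem 3 identifies which of the two values generated the field with probability at least $4/5$. Each drift evaluation reveals at most one Bernoulli variable. The laws of $m$ such variables have Hellinger affinity $\cos^m(\phi-\phi')$, so their total-variation distance is at most $\sqrt m\,|\phi-\phi'|$. This distance must be at least $3/5$, which forces $m\ge{\rm const}\cdot V^2/\varepsilon^2$. ∎
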